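\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}
\title[The rank conjecture for almost all finite groups]
{Almost all finite groups satisfy the rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson and Carlson conjectured that the rank of a finite group $G$ is the least $k$ for which
$G$ acts freely on a finite complex with the homotopy type of a product of $k$ spheres. We show
that this holds for almost all finite groups, and that for almost all groups the minimum is
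attained by a smooth action on a product of standard spheres. We also show that every
nonabelian finite simple group of rank $r$ acts freely and smoothly on a product of at most
$8r$ spheres. The first result combines a construction for groups of class two with recent
theorems of VandeBogert and of Su and Xia.

{\it 2020} MSC: 57S17, 57S25, 20C15, 20D15, 20D05
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $\rk_p(G)$ be the largest $r$ such that
$(\mathbb{Z}/p)^r\subseteq G$, and put $\rk(G)=\max_p\rk_p(G)$. Let $\h(G)$ be the least $k$
such that $G$ acts freely on a finite CW-complex homotopy equivalent to a product of $k$
spheres of positive dimension. The rank conjecture of Benson and Carlson \cite{bc} asserts that
$\h(G)=\rk(G)$.

In rank one this is Swan's theorem \cite{swan}. Actions on $\rk(G)$ spheres were constructed by
Adem and Smith \cite{as} for $p$-groups of rank two, by Jackson \cite{j} for all
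$\mathrm{Qd}(p)$-free groups of rank two, and by Klaus \cite{k} for $p$-groups of rank three
with $p$ odd. The survey \cite{hy} describes related recent work. In the other direction,
VandeBogert \cite{v} has proved that $\h(G)\geq\rk_2(G)$ for every $G$. In this paper we treat
two classes of groups of unbounded rank: a typical finite group and the finite simple groups.

The statements use two definitions.

\begin{definition}
We write $\s(G)$ for the least $k$ such that $G$ acts freely and smoothly on a product of $k$
standard spheres of positive dimension. Thus $\h(G)\leq\s(G)$.
\end{definition}

\begin{definition}
A property holds for \emph{almost all} finite groups if, among the isomorphism classes of
groups of order at most $x$, the proportion having the property tends to $1$ as $x\to\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Almost all finite groups $G$ satisfy $\rk(G)=\h(G)=\s(G)$.
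\end{theorem}

\begin{theorem}\label{thm:simple}
Every nonabelian finite simple group $G$ satisfies $\s(G)\leq 8\,\rk(G)$. Unless $G$ is of Lie
type in odd characteristic, we have
\[ \rk_2(G)\leq\h(G)\leq\s(G)\leq 8\,\rk_2(G). \]
\end{theorem}

These theorems fall short of deciding the conjecture. We do not prove that $\h(G)\geq\rk_p(G)$
for odd $p$, nor do we obtain a linear upper bound for arbitrary finite groups. The lower
bounds above are VandeBogert's, and the enumeration behind Theorem \ref{thm:main} is due to Su
and Xia \cite{sx} (see also Li and Qiao \cite{lq}). Our contribution is the construction of the
actions.

We follow the strategy of Adem and Smith, shrinking the isotropy one sphere at a time. The
closest earlier results are those of Klaus \cite{k}, who eliminated abelian isotropy for
$p$-groups in the homotopy category, and of \"Unl\"u and Yal\c{c}\i n, who used equivariant
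vector bundles to build smooth actions of extraspecial groups \cite{uy1} and used
representations of small fixity to build actions on finite complexes \cite{uy2}. As in
\cite{j}, we reduce the topology to a question about characters that respect fusion, one prime
at a time. The reduction occupies Sections \ref{sec:pre} and \ref{sec:suf}. Theorem
\ref{thm:main} is proved in Section \ref{sec:two}, and Theorem \ref{thm:simple}, which depends
on the classification of finite simple groups, in Section \ref{sec:simple}.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a finite group. A \emph{family} is a nonempty set of subgroups of $G$ that
is closed under conjugation and under passing to subgroups. The \emph{trivial family} contains
only the trivial subgroup.

\begin{definition}
Let $\F$ be a family. An \emph{$\F$-character} is a class function $\chi$ on $G$ with
$\chi(1)>0$ whose restriction to every $H\in\F$ is the character of a complex representation.
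We then put
\[ \F_\chi=\{H\in\F \mid [\chi|_H,1_H]>0\}, \]
which is again a family. We say that $\F$ \emph{reduces to $\F'$ in $k$ steps} if there are
families $\F=\F_0,\F_1,\dots,\F_k=\F'$ and $\F_{i-1}$-characters $\chi_i$ such that
$\F_i=(\F_{i-1})_{\chi_i}$.
\end{definition}

\begin{remark}\label{rem:pad}
The step $\chi=1$ leaves a family unchanged, so a reduction can always be lengthened. Replacing
$\chi$ by a positive integer multiple does not change $\F_\chi$.
\end{remark}

\begin{theorem}[{L\"uck and Oliver \cite[Section 2]{lo}}]\label{thm:lo}
Let $X$ be a finite dimensional $G$-CW complex with isotropy groups in $\F$, and let $\chi$ be
an $\F$-character. There are an integer $m>0$ and a complex $G$-vector bundle over $X$ whose
fiber at each point $x$ affords the character $m\chi|_{G_x}$.
\end{theorem}

The next proposition is the form in which we use this theorem (compare \cite{uy1}).

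\begin{proposition}\label{prop:step}
Let $X$, $\F$ and $\chi$ be as in Theorem \ref{thm:lo}. For some odd $n>\dim X+1$ there is an
action of $G$ on $Y=X\times\Sph^n$ with isotropy groups in $\F_\chi$, and $Y$ is $G$-homotopy
equivalent to a finite dimensional $G$-CW complex. If $X$ is a closed smooth $G$-manifold, the
action on $Y$ can be chosen smooth. If $G$ acts trivially on $H_*(X;\mathbb{Z})$, it acts
trivially on $H_*(Y;\mathbb{Z})$.
\end{proposition}

\begin{proof}
Let $d=\dim X$. By attaching free $G$-cells of dimension at most $d+1$, embed $X$ in a
$d$-connected $G$-CW complex $X'$. The isotropy groups of $X'$ lie in $\F$. Apply Theorem
\ref{thm:lo} to $X'$ and let $\xi$ be the restriction of the resulting bundle to $X$. The
inclusion $X\to X'$ is null-homotopic, so $\xi$ is trivial once the action is forgotten.

Replace $\xi$ by a Whitney sum of copies of itself, so that its fiber spheres have dimension
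$n>d+1$, and let $Y$ be the unit sphere bundle for an invariant metric. Then
$Y\cong X\times\Sph^n$. The stabilizer of a unit vector over $x$ is a subgroup of $G_x$ with a
nonzero fixed vector in $\xi_x$, and so it belongs to $\F_\chi$.

Over a cell $G/H\times D^j$ the sphere bundle has the form $(G\times_H S(V))\times D^j$ for a
representation $V$ of $H$. Induction over the skeleta of $X$ shows that $Y$ has the
$G$-homotopy type of a finite dimensional $G$-CW complex. When $X$ is a closed smooth
$G$-manifold, $\xi$ may be given the structure of a smooth $G$-vector bundle. It is then
smoothly trivial, and $Y$ is diffeomorphic to $X\times\Sph^n$.

Finally, $G$ preserves the complex orientation of $\xi$. The Gysin sequence therefore gives
equivariant isomorphisms $H_i(Y)\cong H_i(X)$ for $i<n$ and $H_i(Y)\cong H_{i-n}(X)$ for
$i\geq n$.
\end{proof}

Starting from a point and repeating Proposition \ref{prop:step}, we obtain the following.

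\begin{corollary}\label{cor:smooth}
If the family of all subgroups of $G$ reduces to the trivial family in $k$ steps, then $G$ acts
freely, smoothly and homologically trivially on a product of $k$ odd dimensional spheres.
\end{corollary}

For groups that are not nilpotent we use a different starting space, which lets us consider
the primes separately. Lemma \ref{lem:start} is known. Its proof is the mapping telescope
construction of Conner and Floyd \cite{cf}, later developed by Oliver.

\begin{lemma}\label{lem:start}
There is a finite dimensional contractible $G$-CW complex whose isotropy groups have prime
power order.
\end{lemma}

\begin{proof}
Let $H\subseteq G$ be a subgroup whose order is not a prime power, and let $S$ be the unit
sphere of the reduced complex regular representation of $H$. Then $S^H=\emptyset$. For each
prime $p$ dividing $|H|$, choose a Sylow $p$-subgroup $H_p$ and a point $x_p\in S$ with
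stabilizer $H_p$. Choose small round discs $D_p$ about the points $x_p$ whose translates, for
all $p$, are pairwise disjoint.

As an $H_p$-space, $D_p/\partial D_p$ is homeomorphic to $S$, since each is the one-point
compactification of the tangent space at $x_p$. This tangent space has a nonzero $H_p$-fixed
vector, so there are based $H_p$-maps $D_p/\partial D_p\to S$ of any prescribed degree $n_p$.
Pinch off a sphere inside $D_p$, apply such a map to it, and extend equivariantly to the
translates of $D_p$. This changes the identity of $S$ into an $H$-map of degree
\[ 1+\sum_p n_p\,[H:H_p]. \]
The indices $[H:H_p]$ have greatest common divisor $1$, so we can make this degree zero. The
mapping telescope $T_H$ of the resulting map is finite dimensional and contractible, and it has
no $H$-fixed point.

We may take $T_H$ to be the realization of a simplicial $H$-set. The coinduced space
$\mathrm{Map}_H(G,T_H)$ is then a finite dimensional contractible $G$-CW complex. It has no
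$H$-fixed point, because evaluation at $1$ is an $H$-map to $T_H$. The product of these spaces
over all such $H$ has the required properties.
\end{proof}

\begin{definition}
Let $t_p(G)$ be the least number of steps in which the family of $p$-subgroups of $G$ reduces
to the trivial family. It is finite by Corollary \ref{cor:order} below.
\end{definition}

\begin{theorem}[{Davis \cite[Corollary 4]{d}}]\label{thm:davis}
For every finite group $G$ we have $\s(G)\leq\h(G)+1$.
\end{theorem}

\begin{proposition}\label{prop:local}
If $t_p(G)\leq k$ for every prime $p$ dividing $|G|$, then $\s(G)\leq k+2$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:pad} we can choose, for each $p$, a reduction with families
$\F_{p,0},\dots,\F_{p,k}$ and characters $\chi_{p,1},\dots,\chi_{p,k}$ in such a way that
$\chi_{p,i}(1)$ does not depend on $p$. Put $\F_i=\bigcup_p\F_{p,i}$. Define
$\chi_i(g)=\chi_{p,i}(g)$ if the order of $g$ is a power of $p$, and $\chi_i(g)=0$ if the order
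of $g$ is not a prime power. Then $\chi_i$ is an $\F_{i-1}$-character and
$\F_i=(\F_{i-1})_{\chi_i}$.

Apply Proposition \ref{prop:step} $k$ times to the complex of Lemma \ref{lem:start}. The result
is a finite dimensional free $G$-CW complex $Y$ homotopy equivalent to a product of $k$ simply
connected spheres. Since $\mathbb{Z}G$ is Noetherian and $H_*(Y)$ is finitely generated, $Y/G$
is finitely dominated \cite{w}. The Euler characteristic of $\Sph^3$ is zero, so by the product
formula for Wall's obstruction \cite{g}, the space $Y/G\times\Sph^3$ has the homotopy type of a
finite complex. The universal cover of that complex shows that $\h(G)\leq k+1$. Now apply
Theorem \ref{thm:davis}.
\end{proof}

\section{Sufficient conditions for reducing a family}\label{sec:suf}

In this section we give two sources of $\F$-characters. The first extends the characters that
Jackson attaches in \cite[Section 3]{j} to a strongly closed central subgroup.

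\begin{lemma}\label{lem:subset}
Let $\F$ be a family, and let $S\subseteq G$ be a union of conjugacy classes. Suppose that for
every $H\in\F$ the set $H\cap S$ is a subgroup of order dividing $p^j$. Then $\F$ reduces to
$\{H\in\F\mid H\cap S=1\}$ in $j$ steps.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. For $j\geq1$ define
\[
\chi(g)=\begin{cases}
(p^j-1)\,|G| & \text{if } g=1,\\
-|G| & \text{if } g\in S\setminus\{1\},\\
0 & \text{otherwise.}
\end{cases}
\]
Let $H\in\F$ and put $N=H\cap S$, a normal subgroup of $H$. If $\theta$ is an irreducible
character of $H$, then $\sum_{g\in N}\overline{\theta(g)}$ equals $|N|\theta(1)$ when
$N\subseteq\ker\theta$ and equals zero otherwise. Hence
\[
[\chi|_H,\theta]=\begin{cases}
[G:H]\,\theta(1)\,(p^j-|N|) & \text{if } N\subseteq\ker\theta,\\
[G:H]\,\theta(1)\,p^j & \text{otherwise.}
\end{cases}
\]
These numbers are nonnegative integers, so $\chi$ is an $\F$-character. Taking $\theta=1_H$
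shows that $\F_\chi$ consists of those $H\in\F$ for which $|H\cap S|$ divides $p^{j-1}$. The
induction hypothesis applies to $\F_\chi$.
\end{proof}

The choice $S=G$ gives a bound in terms of the order $|G|_p$ of a Sylow $p$-subgroup.

\begin{corollary}\label{cor:order}
For every prime $p$ we have $t_p(G)\leq\log_p|G|_p$.
\end{corollary}

The second source is a version for Brauer characters of the fixity argument of \cite{adu,uy2}.

\begin{lemma}\label{lem:brauer}
Suppose that $G$ has a faithful representation of degree $n$ over a field of characteristic
$\ell>0$. Then $t_p(G)\leq n$ for every prime $p\neq\ell$.
\end{lemma}

\begin{proof}
Let $\beta$ be the Brauer character of the representation, extended by zero to the elements of
order divisible by $\ell$. A $p$-subgroup $H$ has order prime to $\ell$, so $\beta|_H$ is a
faithful ordinary character of degree $n$. For $0\leq i\leq n$, let $\F_i$ be the family of
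$p$-subgroups $H$ with $[\beta|_H,1_H]\geq i$. Then $\F_0$ contains all $p$-subgroups, and
$\F_n$ is trivial by faithfulness. For $i<n$ the class function $\beta-i\cdot1_G$ is an
$\F_i$-character, and it reduces $\F_i$ to $\F_{i+1}$.
\end{proof}

\section{Groups of class two}\label{sec:two}

For a $p$-group $P$, let $\Omega_1(P)$ be the subgroup generated by the elements of order $p$.

\begin{lemma}\label{lem:class}
Let $P$ be a $p$-group of rank $r$ such that $\Omega_1(P)$ has nilpotency class at most two.
Then $t_p(P)\leq r$.
\end{lemma}

\begin{proof}
Put $Q=\Omega_1(P)$ and $Z=\Omega_1(Z(Q))$. The subgroup $Z$ is normal in $P$ and elementary
abelian, say of rank $z$. If $a$ and $b$ have order $p$, then $[a,b]$ is central in $Q$, and so
$[a,b]^p=[a^p,b]=1$. These commutators generate $[Q,Q]$, whence $[Q,Q]\subseteq Z$.

By Lemma \ref{lem:subset} with $S=Z$, the family of all subgroups reduces in $z$ steps to
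$\F=\{H\mid H\cap Z=1\}$.

Now let $S=\{g\in P\mid g^p=1\}$ and let $H\in\F$. The commutator of two elements of $H\cap S$
lies in $H\cap Z=1$, so $H\cap S$ is an elementary abelian subgroup. It lies in $Q$, and
therefore centralizes $Z$. Consequently $(H\cap S)\times Z$ is elementary abelian, and
$|H\cap S|$ divides $p^{r-z}$. By Lemma \ref{lem:subset}, the family $\F$ reduces in $r-z$
steps to the family of its members having no element of order $p$. This is the trivial family.
\end{proof}

\begin{theorem}\label{thm:nil}
Let $G$ be a nontrivial finite nilpotent group of rank $r$ whose elements of prime order
generate a subgroup of class at most two. Then $G$ acts freely, smoothly and homologically
trivially on a product of $r$ odd dimensional spheres.
\end{theorem}

\begin{proof}
Write $G=\prod_pG_p$ as the product of its Sylow subgroups. Every subgroup has the form
$H=\prod_pH_p$ with $H_p\subseteq G_p$. By Lemma \ref{lem:class} and Remark \ref{rem:pad}, the
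family of all subgroups of $G_p$ reduces to the trivial family in $r$ steps, say through
families $\F_{p,i}$ and characters $\chi_{p,i}$. Put
\[ \F_i=\{H\mid H_p\in\F_{p,i}\text{ for all }p\},\qquad
\chi_i\bigl((g_p)_p\bigr)=\prod_p\chi_{p,i}(g_p). \]
On a member $H$ of $\F_{i-1}$, the function $\chi_i$ is the character of an outer tensor
product, and
\[ [\chi_i|_H,1_H]=\prod_p[\chi_{p,i}|_{H_p},1_{H_p}]. \]
Hence $\chi_i$ reduces $\F_{i-1}$ to $\F_i$, and Corollary \ref{cor:smooth} applies.
\end{proof}

To deduce the main theorem we use the following two results.

\begin{theorem}[VandeBogert \cite{v}]\label{thm:v}
If $(\mathbb{Z}/2)^r$ acts freely on a finite CW-complex homotopy equivalent to a product of
$k$ spheres of positive dimension, then $r\leq k$.
\end{theorem}

\begin{theorem}[Su and Xia \cite{sx}]\label{thm:sx}
Almost all finite groups are $2$-groups of nilpotency class two.
\end{theorem}

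\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a $2$-group of class two. Theorem \ref{thm:v}, applied to an elementary abelian
subgroup of maximal rank, gives $\rk(G)\leq\h(G)$. Theorem \ref{thm:nil} gives
$\s(G)\leq\rk(G)$. Since $\h(G)\leq\s(G)$, the three numbers are equal. Theorem \ref{thm:sx}
completes the proof.
\end{proof}

\section{Simple groups}\label{sec:simple}

In this section $G$ is a nonabelian finite simple group, so that $\rk_2(G)\geq2$. For groups of
Lie type we use Corollary \ref{cor:order} at the defining characteristic and Lemma
\ref{lem:brauer} at all other primes. For the remaining groups Corollary \ref{cor:order}
suffices. We count the Tits group among the sporadic groups.

\begin{lemma}\label{lem:lie}
Let $G$ be of Lie type in characteristic $\ell$, and put $\rho=\max(2,\rk_\ell(G))$. Then
$t_p(G)\leq7\rho$ for every prime $p$.
\end{lemma}

\begin{proof}
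Let $q=\ell^f$ be the field parameter of $G$. For the Suzuki and Ree groups we take $q=2^f$ or
$q=3^f$ with $f\geq3$ odd. The group $G$ is a subgroup of a simple algebraic group of adjoint
type, whose dimension we call $D$. Its action on the Lie algebra is faithful, so Lemma
\ref{lem:brauer} gives $t_p(G)\leq D$ for $p\neq\ell$. There are fewer than $D/2$ positive
roots, so $|G|_\ell\leq q^{D/2}$, and Corollary \ref{cor:order} gives $t_\ell(G)\leq Df/2$.

By \cite[Table 3.3.1]{gls} we have $\rk_\ell(G)\geq af$, with $a$ as follows.
\[
\begin{array}{l|c|c}
\text{type} & D & a\\ \hline
A_m,\ m\geq1 & m^2+2m & \lfloor (m+1)^2/4\rfloor\\
{}^2\!A_m,\ m\geq2 & m^2+2m & \lfloor (m+1)/2\rfloor^2\\
B_m,\ m\geq3 & 2m^2+m & m(m-1)/2\\
C_m,\ m\geq2 & 2m^2+m & m(m+1)/2\\
D_m,\ m\geq4 & 2m^2-m & m(m-1)/2\\
{}^2\!D_m,\ m\geq4 & 2m^2-m & (m-1)(m-2)/2+2
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
\text{type} & G_2 & {}^3\!D_4 & F_4 & E_6 & {}^2\!E_6 & E_7 & E_8
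& {}^2\!B_2 & {}^2G_2 & {}^2\!F_4\\ \hline
D & 14 & 28 & 52 & 78 & 78 & 133 & 248 & 10 & 14 & 52\\
a & 3 & 5 & 9 & 16 & 12 & 27 & 36 & 1 & 2 & 5
\end{array}
\]
In every case $D\leq14a$, and so $t_\ell(G)\leq7af\leq7\rho$.

It remains to see that $D\leq7\rho$. We have $D\leq7a$ except in types ${}^2\!A_2$,
${}^2\!B_2$ and ${}^2\!F_4$. In the first of these, $D=8\leq7\rho$. In the other two $f\geq3$,
so that $D\leq14a\leq7af\leq7\rho$.
\end{proof}

\begin{lemma}\label{lem:rest}
If $G$ is alternating or sporadic, then $t_p(G)\leq7\,\rk_2(G)$ for every prime $p$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:order} it is enough to bound $\log_p|G|_p$. For the alternating group of
degree $n\geq5$ this number is less than $n$. Klein four groups with disjoint supports show
that $\rk_2(G)\geq2\lfloor n/4\rfloor\geq n/7$.

For the sporadic groups we use the orders and local subgroups listed in
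\cite[Section 5.3]{gls}. If $G=M_{11}$, every exponent in the factorization of $|G|$ is at most
$4$. If $G$ is the Baby Monster or the Monster, every exponent is at most $46$, and an
extraspecial subgroup of order at least $2^{23}$ shows that $\rk_2(G)\geq11$. In all other
cases every exponent is at most $21$ and $\rk_2(G)\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Define $\rho$ as in Lemma \ref{lem:lie} if $G$ is of Lie type, and put $\rho=\rk_2(G)$
otherwise. In both cases $2\leq\rho\leq\rk(G)$. Lemmas \ref{lem:lie} and \ref{lem:rest} and
Proposition \ref{prop:local} give
\[ \s(G)\leq7\rho+2\leq8\rho\leq8\,\rk(G). \]
Unless $G$ is of Lie type in odd characteristic, $\rho=\rk_2(G)$. The lower bound
$\rk_2(G)\leq\h(G)$ follows from Theorem \ref{thm:v}.
\end{proof}

\end{document}
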